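\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\Ocal}{\mathcal{O}}
\let\ol\overline

\begin{document}

\title{On rational quadric surface bundles and line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Paulsen's theorem that rational fourfolds are dense among the standard quadric surface bundles over $\PP^2$ of any given type, by degenerating the discriminant curve to a union of lines.
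\end{abstract}

\maketitle

\section{Introduction}

Hassett, Pirutka, and Tschinkel \cite{hpt} discovered that the rational members of a smooth family of complex projective fourfolds can be dense although the very general member is not even stably rational. Their examples are hypersurfaces of bidegree $(2,2)$ in $\PP^2\times\PP^3$, and they belong to the following larger class.

Fix integers $d_0,d_1,d_2,d_3\ge0$ of the same parity. Let $V$ be the vector space of symmetric matrices $A=(a_{ij})_{0\le i,j\le3}$ in which $a_{ij}$ is a form of degree $\frac12(d_i+d_j)$ in $x_0,x_1,x_2$. To $A\in V$ we attach the hypersurface
\[ X_A=\Bigl\{\sum_{i,j}a_{ij}y_iy_j=0\Bigr\}\subset\PP\Bigl(\bigoplus_i\Ocal_{\PP^2}\bigl(-\lfloor d_i/2\rfloor\bigr)\Bigr) \;. \]
For $[A]$ in a dense Zariski open subset $B\subset\PP(V)$, this is a smooth fourfold fibred in quadric surfaces over $\PP^2$, called a \emph{standard quadric surface bundle} of type $(d_0,d_1,d_2,d_3)$. By Schreieder \cite{schreieder}, the very general $X_A$ is stably irrational if $\sum d_i\ge8$ and at most one $d_i$ vanishes. In the other direction, Paulsen \cite{paulsen} proved:

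\begin{theorem}[Paulsen]\label{thm:main}
For every type $(d_0,d_1,d_2,d_3)$, the points $[A]\in B$ such that $X_A$ is rational form a dense subset of $B$ in the Euclidean topology.
\end{theorem}

The types $(0,2,2,4)$ and $(2,2,2,2)$ had been treated in \cite[Section~2]{voisin-rationality} and \cite{hpt}. To our knowledge, \cite{paulsen} contains the only earlier proof covering all types. It applies Green's infinitesimal density criterion \cite[Section~5]{chm} to $H^4(X_A)$, which is described by the bigraded Jacobian ring of a toric hypersurface. The criterion is then verified by a long elimination in four steps, based on the strong Lefschetz property of several complete intersections.

The purpose of this article is to give a simpler proof. We apply Green's criterion to a surface, namely the double plane branched along $\det A=0$. The criterion then asks for a sufficiently non-degenerate linear functional which annihilates one graded piece of the Jacobian ideal of $\det A$. If $A$ is diagonal and its entries are products of general linear forms, a sum of evaluations at nodes is such a functional. To check this, and to deform the functional to a general $A$, we only need to count zeros of polynomials on lines. No toric geometry or Lefschetz properties are involved.

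Several ingredients come from earlier work. The rationality criterion, which applies the Lefschetz theorem on $(1,1)$-classes to the relative variety of lines, is taken from \cite[Section~3]{hpt}; see also \cite{hassett} and \cite[Lemma~2.2]{voisin-rationality}. Green's criterion was used for double covers of surfaces by Benoist \cite{benoist-squares,benoist-index}, who verified it by constructing suitable curves. The idea of verifying it on a nodal degeneration, where evaluations at the nodes appear as limits of $(1,1)$-classes, is due to Voisin, see \cite[Section~2]{voisin-integral}, who used it for sufficiently ample surfaces in threefolds. Our contribution is the choice of a degeneration and of a set of nodes for which this idea becomes elementary and works for all types at once.

In Section~\ref{sect:criterion}, we pass to the double plane and prove the density criterion. Section~\ref{sect:periods} translates it into Proposition~\ref{prop:main}, a statement about ternary forms. Section~\ref{sect:preparations} contains three lemmas on line arrangements, from which we deduce that proposition in Section~\ref{sect:proof}.

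The ground field is $\CC$. We write $P(m)$ for the space of forms of degree $m$ in $x_0,x_1,x_2$, so $P(m)=0$ for $m<0$, and we define the integer $n$ by
\[ 2n=d_0+d_1+d_2+d_3 \;. \]
We assume $n\ge1$, since otherwise $X_A$ is the product of $\PP^2$ and a smooth quadric.

\section{A Density Criterion}\label{sect:criterion}

Put $\Delta_A=\det A\in P(2n)$, and let $U\subset V$ be the Zariski open set where $\Delta_A$ defines a smooth curve. Among constant symmetric matrices, the hypersurface $\det=0$ is singular exactly along the locus of rank $\le2$, which has codimension~$3$ in the space of all such matrices. Since the evaluation $A\mapsto A(x)$ is surjective for each $x\ne0$, Bertini's theorem gives $U\ne\emptyset$. Moreover, $A(x)$ has rank $\ge3$ for all $A\in U$ and $x\ne0$.

For $A\in U$, consider the smooth double plane
\[ Y_A=\{w^2=\Delta_A\}\subset\PP(1,1,1,n) \;. \]
It is simply connected, because the fundamental group of the complement of a smooth plane curve is generated by one meridian. Its points correspond to the rulings of the fibres of $X_A\to\PP^2$. More precisely, the variety $F_A$ of lines in these fibres is an analytically locally trivial $\PP^1$-bundle
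\[ \rho\colon F_A\to Y_A \;, \]
see \cite[Section~3]{hpt}, and the same is true for the total spaces of the two families over $U$. Indeed, locally on $U\times\PP^2$ the quadratic form can be written as $y_0y_1+y_2^2-\Delta_Ay_3^2$, and the lines over a point with $w^2=\Delta_A$ are
\[ sy_0=t(y_2-wy_3)\;,\quad ty_1=-s(y_2+wy_3)\;,\qquad (s:t)\in\PP^1 \;. \]

Let $W\subset U$ be an open ball, and let $F_W$ and $Y_W$ be the total spaces over $W$. By Ehresmann's lemma, we may identify all groups $H^2(Y_A,\ZZ)$ for $A\in W$ with the lattice $\Lambda=H^2(Y_W,\ZZ)$. We denote its intersection form by $\langle\cdot,\cdot\rangle$.

\begin{proposition}\label{prop:rationality}
There exists $\beta\in\Lambda$ with the following property: if $A\in W$ and some class in $\beta+2\Lambda$ has type $(1,1)$ on $Y_A$, then $X_A$ is rational.
\end{proposition}
\begin{proof}
We have $H^3(Y_W,\ZZ)\cong H^3(Y_A,\ZZ)\cong H_1(Y_A,\ZZ)=0$. Hence the Gysin sequence of the sphere bundle $\rho\colon F_W\to Y_W$ reads
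\[ 0\longrightarrow\Lambda\overset{\rho^*}{\longrightarrow}H^2(F_W,\ZZ)\longrightarrow\ZZ\longrightarrow0 \;, \]
where the map to $\ZZ$ is the degree on a fibre. Choose a class $\xi$ of degree~$1$. The relative tangent bundle $T_\rho$ has degree~$2$, so $2\xi=c_1(T_\rho)+\rho^*\beta$ for some $\beta\in\Lambda$.

Suppose that $\beta+2\gamma$ has type $(1,1)$ on $Y_A$, where $\gamma\in\Lambda$. Then the integral class $\xi+\rho^*\gamma$ has type $(1,1)$ on $F_A$, because its double is $c_1(T_\rho)+\rho^*(\beta+2\gamma)$. By the Lefschetz theorem on $(1,1)$-classes, the generic fibre of $F_A\to Y_A$ carries a line bundle of degree~$1$. Being a curve of genus~$0$, it has a rational point by Riemann--Roch.

The resulting rational section of $\rho$ selects one line from each ruling of a general fibre of $X_A\to\PP^2$. These two lines meet in exactly one point. Thus $X_A\to\PP^2$ has a rational section, and projection from it shows that $X_A$ is rational.
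\end{proof}

Let $\partial_M$ denote the derivative with respect to $A$ in the direction $M\in V$. The subspaces $H^{2,0}(Y_A)\subset\Lambda_\CC$ form a holomorphic vector bundle on $W$. For $\lambda\in H^{1,1}(Y_A)$, we define
\[ \ol\nabla_A(\lambda)\colon V\to H^{2,0}(Y_A)^\vee\;,\quad M\mapsto\bigl(\omega\mapsto\langle\lambda,\partial_M\omega\rangle\bigr) \;. \]
Here $\omega$ is extended to a local holomorphic section of this bundle. The choice of extension does not matter, as $\lambda$ is orthogonal to $H^{2,0}(Y_A)$. We need the following form of Green's criterion, compare \cite[Corollary~2.6]{voisin-rationality}.

\begin{proposition}[Green--Voisin]\label{prop:criterion}
Let $A\in U$. If $\ol\nabla_A(\lambda)$ is surjective for some $\lambda\in H^{1,1}(Y_A)$, then every ball $W\subset U$ around $A$ contains a matrix $A'$ such that $X_{A'}$ is rational.
\end{proposition}
\begin{proof}
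Surjectivity is a Zariski open condition on $\lambda$, and the real classes are Zariski dense in $H^{1,1}(Y_A)$. So we may take $\lambda$ real. After shrinking $W$, choose a holomorphic frame $\omega_1,\ldots,\omega_r$ of $H^{2,0}$ and put
\[ \Phi\colon W\times\Lambda_\RR\to\CC^r\;,\quad (A',\lambda')\mapsto\bigl(\langle\lambda',\omega_k(A')\rangle\bigr)_{k} \;. \]
A real class $\lambda'$ has type $(1,1)$ on $Y_{A'}$ if and only if $\Phi(A',\lambda')=0$. By hypothesis, $\Phi(\cdot,\lambda)$ vanishes at $A$ and is a submersion there. By the implicit function theorem, every $\lambda'\in\Lambda_\RR$ close enough to $\lambda$ therefore has type $(1,1)$ on some $Y_{A'}$ with $A'\in W$. For a large integer $N$, we can choose such a $\lambda'$ in $\frac1N(\beta+2\Lambda)$. Now apply Proposition~\ref{prop:rationality} to the class $N\lambda'$.
\end{proof}

\section{Computation of the Periods}\label{sect:periods}

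For any $A\in V$, let $J_A$ be the image of the linear map
\begin{equation}
P(n-2)^{\oplus3}\to P(3n-3)\;,\quad(b_0,b_1,b_2)\mapsto\sum_{k=0}^2b_k\frac{\partial\Delta_A}{\partial x_k} \;, \label{eq:jacobian}
\end{equation}
and let $J_A^\perp\subset P(3n-3)^\vee$ be its annihilator. Let $\Omega$ be the contraction of $dx_0\wedge dx_1\wedge dx_2\wedge dw$ with the Euler field $\sum x_k\partial_{x_k}+nw\partial_w$. For $A\in U$, $h\in P(n-3)$, and $g\in P(3n-3)$, we have the classes
\[ \omega_A(h)=\Res\frac{h\,\Omega}{w^2-\Delta_A} \quad\text{and}\quad \eta_A(g)=\Res\frac{g\,\Omega}{(w^2-\Delta_A)^2} \]
in $H^2(Y_A,\CC)$. We use the classical description of the Hodge filtration by residues \cite{griffiths,steenbrink}:

\begin{proposition}[Griffiths--Steenbrink]\label{prop:residues}
Let $A\in U$. The map $\omega_A$ is an isomorphism from $P(n-3)$ onto $H^{2,0}(Y_A)$. The class $\eta_A(g)$ lies in $H^{2,0}(Y_A)\oplus H^{1,1}(Y_A)$, and its $(1,1)$-component vanishes if and only if $g\in J_A$.
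\end{proposition}

The first assertion is the adjunction formula. The second one also follows from the version for surfaces in $\PP^3$ \cite[Section~6.1]{voisin-book} by pulling back along $w=z^n$ to the smooth surface $z^{2n}=\Delta_A$, which replaces the numerator $g$ by $nz^{n-1}g$.

Let $A\in U$ and $\varphi\in J_A^\perp$. Proposition~\ref{prop:residues} embeds $P(3n-3)/J_A$ into $H^{1,1}(Y_A)$, on which the intersection form is non-degenerate. Hence $\varphi=\langle\lambda,\eta_A(\cdot)\rangle$ for some $\lambda\in H^{1,1}(Y_A)$. Differentiation under the residue gives
\[ \partial_M\,\omega_A(h)=\eta_A(h\cdot\partial_M\Delta_A) \;, \]
so $\ol\nabla_A(\lambda)$ is identified with
\[ \mu_{A,\varphi}\colon V\to P(n-3)^\vee\;,\quad M\mapsto\bigl(h\mapsto\varphi(h\cdot\partial_M\Delta_A)\bigr) \;. \]
A non-empty Zariski open subset of $V$ is dense in the Euclidean topology. By Proposition~\ref{prop:criterion}, Theorem~\ref{thm:main} is thus a consequence of the next statement.

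\begin{proposition}\label{prop:main}
For all $A$ in a non-empty Zariski open subset of $V$, there exists $\varphi\in J_A^\perp$ such that $\mu_{A,\varphi}$ is surjective.
\end{proposition}

The definition of $\mu_{A,\varphi}$ makes sense for every $A\in V$, so we are free to use singular discriminant curves in the proof.

\section{Preparations}\label{sect:preparations}

Finitely many lines in $\PP^2$ are \emph{in general position} if they are distinct and no three are concurrent. We call their pairwise intersection points \emph{nodes}, and we use the same letter for a line and for a linear form defining it. The first lemma is well known.

\begin{lemma}\label{lemma:star}
A form of degree at most $k-2$ which vanishes at all nodes of $k$ lines in general position is zero.
\end{lemma}
\begin{proof}
The form has $k-1$ zeros on each line, so it is divisible by all $k$ lines.
\end{proof}

The second lemma will allow us to deform functionals. It is a special case of a result of Dimca and Sticlaru on nodal curves \cite[Theorem~4.1]{dimca-sticlaru}, but it has a direct proof.

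\begin{lemma}\label{lemma:syzygy}
If $\Delta_A$ is a product of $2n$ lines in general position, then the map \eqref{eq:jacobian} is injective.
\end{lemma}
\begin{proof}
Let $b=(b_0,b_1,b_2)$ be in the kernel. If $\ell$ is one of the lines, reducing the relation modulo $\ell$ gives $\ell(b)\cdot\Delta_A/\ell\equiv0$, so $\ell$ divides $\ell(b)$. At a node $p$, the vector $b(p)$ is thus annihilated by both lines through $p$, and hence is a multiple of $p$. Therefore the forms $x_jb_k-x_kb_j$ vanish at all nodes. Their degree is $n-1\le2n-2$, so they are zero by Lemma~\ref{lemma:star}. It follows that $b=c\cdot(x_0,x_1,x_2)$ for some form $c$. Euler's formula turns the relation into $2nc\Delta_A=0$, whence $b=0$.
\end{proof}

The third lemma will give the surjectivity. Its proof is an instance of the Horace method \cite{hirschowitz}.

\begin{lemma}\label{lemma:interpolation}
Let $e_0,e_1,e_2,e_3\ge0$ and $m$ be integers with $\sum e_i\ge2m+6$. For each $i$, let $C_i$ be a set of $e_i$ distinct lines. Let $\Gamma$ be the set of points in which two lines of the same $C_i$ meet. If the lines are chosen generally, then no non-zero form of degree $m$ vanishes on $\Gamma$.
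\end{lemma}
\begin{proof}
The points of $\Gamma$ are the cross products $\ell\times\ell'$ for $\ell\ne\ell'$ in the same $C_i$. Injectivity of the evaluation of $P(m)$ at these points is a Zariski open condition on the coefficients of the lines. It is thus enough to find one example, and in this example different sets $C_i$ may share a line.

We use induction on $m$, the case $m<0$ being trivial. Assume $e_0\le e_1\le e_2\le e_3$, so that $e_2+e_3\ge m+3$. If $e_2=0$, apply Lemma~\ref{lemma:star} to $C_3$. Otherwise, the induction hypothesis provides an example for $(e_0,e_1,e_2-1,e_3-1)$ and $m-1$ whose lines are in general position. Call its point set $\Gamma'$. Choose a new line $\ell$ avoiding all nodes, and add it to both $C_2$ and $C_3$. Then $\ell$ contains $e_2+e_3-2\ge m+1$ distinct points of $\Gamma$. A form $h\in P(m)$ vanishing on $\Gamma$ is therefore divisible by $\ell$. The quotient $h/\ell\in P(m-1)$ vanishes on $\Gamma'$, so $h=0$.
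\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sect:proof}

Divide $2n$ general lines into sets $C_0,\ldots,C_3$ of sizes $d_0,\ldots,d_3$, and let $f_i\in P(d_i)$ be the product of the lines in $C_i$, with $f_i=1$ if $d_i=0$. Define $\Gamma$ as in Lemma~\ref{lemma:interpolation}, and represent each of its points by a vector in $\CC^3$. We put
\[ A_0=\diag(f_0,f_1,f_2,f_3) \quad\text{and}\quad \varphi_0(g)=\sum_{p\in\Gamma}g(p) \;. \]
The points of $\Gamma$ are singular points of the curve defined by $\Delta_{A_0}=f_0f_1f_2f_3$, so $\varphi_0\in J_{A_0}^\perp$.

We claim that $\mu_{A_0,\varphi_0}$ is surjective. Let $p\in\Gamma$ be the intersection of $\ell,\ell'\in C_i$, and choose $u\in P(2)$ with $u(p)\ne0$. Let $M\in V$ have the entry $uf_i/(\ell\ell')$ in position $(i,i)$ and zeros elsewhere. Then
\[ \partial_M\Delta_{A_0}=u\cdot\frac{f_0f_1f_2f_3}{\ell\ell'} \]
is non-zero at $p$ and vanishes at every other node. Hence $\mu_{A_0,\varphi_0}(M)$ is a non-zero multiple of the evaluation $h\mapsto h(p)$. By Lemma~\ref{lemma:interpolation} with $e_i=d_i$ and $m=n-3$, these evaluations span $P(n-3)^\vee$. This proves the claim.

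Let $V'\subset V$ be the Zariski open set where \eqref{eq:jacobian} is injective. It contains $A_0$ by Lemma~\ref{lemma:syzygy}. Since \eqref{eq:jacobian} has constant rank on $V'$, the pairs $(A,\varphi)$ with $A\in V'$ and $\varphi\in J_A^\perp$ form an algebraic vector bundle over $V'$. The pairs with surjective $\mu_{A,\varphi}$ form a Zariski open subset of this bundle, which contains $(A_0,\varphi_0)$. Its image in $V'$ is therefore Zariski open and non-empty. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The nodes in which lines from two different sets $C_i$ meet would contribute nothing to $\mu_{A_0,\varphi_0}$. The matrix $A_0$ has rank~$2$ there, so $\partial_M\Delta_{A_0}$ vanishes at these nodes for all $M\in V$. This is why we need Lemma~\ref{lemma:interpolation} and not just Lemma~\ref{lemma:star}.
\end{remark}

\end{document}
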